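\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Cc}{{\mathbb C}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bw}{{\mathbf w}}
\newcommand{\tl}[1]{\widetilde{#1}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Divisorial contractions and Rees algebras]{On threefold divisorial contractions to curves and their Rees algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of H.-K. Chen, J.-J. Chen and J. A. Chen that a threefold divisorial contraction to a curve becomes a weighted blowup after re-embedding. The proof needs only Serre's theorems on ample sheaves, and it treats all curves and all Cartier indices at once. We also write down a contraction to a smooth curve whose valuation requires six coordinates.
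\end{abstract}
\maketitle

\section{Introduction}

The minimal model program simplifies a variety by a sequence of divisorial contractions and flips. In dimension three the program is known to work, and one would like to have equations for its steps. The most convenient description of a divisorial contraction is as a weighted blowup.

For contractions to points, such descriptions come from the work of Kawamata, Hayakawa, Kawakita and Yamamoto; see for instance \cite{Kaw96,Hay99,Kawakita05,Yam18}. Consider now a contraction $\phi\colon Y\to X$ of a divisor $E$ to a curve $C$. It is the ordinary blowup of $C$ when $Y$ is smooth, by Mori \cite{Mori82}, and when $Y$ is Gorenstein, by Cutkosky \cite{Cut88}. Tziolas \cite{Tz03,Tz05} studied smooth curves through $cDV$ points, and asked at the end of \cite{Tz03} whether the contractions found there are weighted blowups. Ducat \cite{Duc16} used unprojection to study singular curves in smooth threefolds.

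H.-K. Chen, J.-J. Chen and J. A. Chen showed that $\phi$ is a weighted blowup if one allows the ambient space to grow \cite[Theorem 1.1]{CCC}. Our aim is to give a short proof of their theorem.

Let $P\in X$ be a terminal threefold germ of Cartier index $r$. Its canonical cover embeds $\mu_r$-equivariantly in $W=\A^4$ \cite{Reid87}. We fix the resulting embedding $\jmath\colon (P\in X)\hookrightarrow(o\in W/\mu_r)$.

\begin{thm}\label{main}
Let $\phi\colon Y\to X$ be a divisorial contraction between terminal threefolds which contracts $E$ to a curve $C$, and let $P\in C$ be a point of Cartier index $r\ge1$. There are functions $s_1,\dots,s_k\in\Oo_{X,P}$, vanishing on $C$, with the following properties. Extend the action of $\mu_r$ to $W'=W\times\A^k$ trivially on the second factor, and put
\[
\jmath'=(\jmath,s_1,\dots,s_k)\colon (P\in X)\hookrightarrow (o\in W'/\mu_r),\qquad
\bw=(0,0,0,0,\ord_Es_1,\dots,\ord_Es_k).
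\]
Let $\tl W'\to W'$ be the weighted blowup with weights $\bw$. Then:
\begin{enumerate}
\item over a neighborhood of $P$, the threefold $Y$ is $X$-isomorphic to the proper transform of $X$ in $\tl W'/\mu_r$;
\item the monomial valuation $v_\bw$ restricts to $\ord_E$ on $X$.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem 1.1]{CCC}, where it is stated for smooth $C$. Part (2) is the refinement given for $r=1$ in \cite[Theorem 3.6]{CCC}. Its analogue on the canonical cover is Proposition \ref{cover} below. We assume nothing about the singularities of $C$ or about its preimage in the cover.

The proof in \cite{CCC} has three stages. The associated graded ring of $\ord_E$ is shown to be finitely generated, using Kawamata--Viehweg vanishing and the base point free theorem. The valuation is then approximated by a terminating sequence of re-embeddings, called tiltings. Finally, for $r>1$, a contraction over the canonical cover is produced by the minimal model program, and the coordinates are adjusted to the group action. This last stage assumes that the preimage of $C$ is irreducible.

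We make two changes. First, we use the Rees algebra $\bigoplus_m\phi_*\Oo_Y(-mE)$ in place of the associated graded ring. It is the section ring of an ample divisor, so it is finitely generated for elementary reasons, and its generators give all the new coordinates in one step. Second, we choose the generators on $X$ and not on its cover. The group then acts on one factor of $W\times\A^k$ while the blowup modifies the other, so there is no compatibility to arrange.

The ingredients are not new. The description of $Y$ as the $\Proj$ of this algebra is in \cite[Proposition 1.2]{Tz03}, and it underlies the computations of Prokhorov--Reid \cite{PR} and Ducat \cite{Duc16}. Re-embedding by generators of a graded ring is a familiar device in valuation theory; see \cite{Tei03} and \cite[\S2.3]{LX18}. Giving weight zero to the old coordinates is taken from \cite{CCC}. Our contribution is to notice that nothing else is needed.

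The paper \cite{CCC} goes on to state a classification for smooth $C$, by tables of weighted blowups in ambient dimension at most five \cite[Theorem 1.2]{CCC}. We do not reprove that classification or its application to general elephants. In fact, the following example is missing from the tables.

\begin{thm}\label{example}
Let $X=(x^2y+xz^2+yz+u^4=0)\subset\A^4$, and let $C$ be the $x$-axis. Then $X$ is terminal and factorial, and there is a divisorial contraction $Y\to X$ of a divisor $E$ to $C$ such that $Y$ has exactly one singular point, of type $\frac15(1,2,3)$. It is a weighted blowup in $\A^6$ with weights $(0,2,1,1,3,5)$. There is no embedding of the germ $o\in X$ in $\A^N$ with $N\le5$ under which $\ord_E$ is the restriction of a monomial valuation.
\end{thm}

Contractions of this kind were first obtained by Tziolas \cite{Tz05} by deformation theory; see Remark \ref{compare}.

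Section 2 fixes notation, and Section 3 proves Theorem \ref{main}. Section 4 proves Theorem \ref{example} and is not needed for the main theorem.

\section{Preliminaries}

We work over $\Cc$, with an analytic germ $P\in X$ which we shrink when necessary. Sections 2 and 3 apply verbatim to algebraic germs, with $W$ replaced by an affine space of any dimension. The ring $\Oo=\Oo_{X,P}$ is Noetherian, and we identify its ideals with the coherent ideal sheaves that they generate near $P$.

\subsection{Divisorial contractions}
A \emph{divisorial contraction} is a projective birational morphism $\phi\colon Y\to X$ between terminal varieties such that the exceptional locus is a prime divisor $E$ and $-K_Y$ is $\phi$-ample. Since $X$ is terminal, $K_Y=\phi^*K_X+cE$ with $c>0$. Hence the following holds at each $P\in\phi(E)$.
\begin{itemize}
\item[$(*)$] The morphism $\phi\colon Y\to X$ is projective and birational, $X$ and $Y$ are normal, $E$ is an effective $\Q$-Cartier Weil divisor with $P\in\phi(E)$, and $-E$ is $\phi$-ample.
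\end{itemize}
We use only $(*)$. In particular, it does not matter if $E$ becomes reducible over the analytic germ. For $h\in\Oo$ and $m\ge0$ put
\[
\ord_Eh=\sup\{m\mid \operatorname{div}(\phi^*h)\ge mE\},\qquad
I_m=\phi_*\Oo_Y(-mE)_P=\{h\in\Oo\mid\ord_Eh\ge m\}.
\]
The \emph{Rees algebra} of $E$ is $R=\bigoplus_{m\ge0}I_mT^m\subset\Oo[T]$.

\subsection{Weighted blowups}
Let $V$ be a variety. Give positive integer weights $a_1,\dots,a_k$ to the coordinates $y_1,\dots,y_k$ of $\A^k$, and define ideals on $V\times\A^k$ by
\[
\fa_m=\big\langle\, y_1^{\alpha_1}\cdots y_k^{\alpha_k}\ \big|\ a_1\alpha_1+\dots+a_k\alpha_k\ge m\,\big\rangle .
\]
The \emph{weighted blowup} of $V\times\A^k$ is $\Proj\bigoplus_m\fa_m=V\times\tl{\A}^k$, where $\tl\A^k$ is the usual weighted blowup of the origin of $\A^k$. When $V$ is an affine space, this is the toric weighted blowup with weights $\bw=(0,\dots,0,a_1,\dots,a_k)$ used in \cite{CCC}.

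The monomial algebra $\bigoplus_m\fa_m$ is finitely generated, so $\fa_{dq}=\fa_d^q$ for all $q$ when $d$ is sufficiently divisible. For such $d$, the weighted blowup is the ordinary blowup of $\fa_d$.

\subsection{Proper transforms and restricted valuations}
Let $X\subset V\times\A^k$ be a subvariety which meets $V\times\{0\}$ at $P$ and is not contained in it. The blowup of a non-zero ideal $\langle g_0,\dots,g_n\rangle$ on a variety is the closure of the graph of $(g_0:\dots:g_n)$. Applying this to $\fa_d$ and to its restriction to $X$, we see that for sufficiently divisible $d$
\begin{equation}\label{pt}
\text{the proper transform of $X$ in $V\times\tl\A^k$ is the blowup of $X$ along $\fa_d\Oo$.}
\end{equation}

The monomial valuation of a function germ $F$ on $V\times\A^k$ is $v_\bw(F)=\sup\{m\mid F\in\fa_m\}$. As in \cite{CCC}, its \emph{restriction} to $X$ is
\[
v_\bw|_X(h)=\sup\{v_\bw(F)\mid F|_X=h\}=\sup\{m\mid h\in\fa_m\Oo\}.
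\]
Thus $v_\bw|_X=\ord_E$ means exactly that $\fa_m\Oo=I_m$ for all $m$.

\subsection{Serre's theorems}\label{serre}
Let $p\colon X\times\Pp^n\to X$ be the projection, and let $\cF$ be a coherent sheaf on $X\times\Pp^n$. Then $p_*\cF$ is coherent. After shrinking $X$, for all $q\gg0$ the sheaf $\cF(q)$ is generated by finitely many global sections and $R^1p_*\cF(q)=0$. See \cite[III, Theorem 8.8]{Har77} for the algebraic case and \cite{GR58} for the analytic case.

\section{Rees algebras and weighted blowups}

The following lemma is standard. We include its proof for completeness.

\begin{lem}\label{fg}
Assume $(*)$. Then:
\begin{enumerate}
\item $Y$ is the blowup of $X$ along $I_d$ for every sufficiently divisible $d$;
\item $R$ is a finitely generated $\Oo$-algebra.
\end{enumerate}
\end{lem}

\begin{proof}
For sufficiently divisible $d$, the sheaf $\Oo_Y(-dE)$ is invertible and $\phi$-very ample. Generators $g_0,\dots,g_n$ of $I_d$ therefore define a closed embedding $Y\subset X\times\Pp^n$ with $\Oo_Y(1)=\Oo_Y(-dE)$. As $\phi$ is birational, the image is the closure of the graph of $(g_0:\dots:g_n)$. This proves (1).

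Fix such a $d$, and let $S=\Oo[\xi_0,\dots,\xi_n]$ act on $R$ by $\xi_i\mapsto g_iT^d$. Then $R$ is the direct sum of the $S$-modules
\[
M_e=\bigoplus_{q\ge0}I_{e+qd}=\bigoplus_{q\ge0}\big(p_*\cF_e(q)\big)_P,
\qquad \cF_e=\Oo_Y(-eE),\quad 0\le e<d .
\]
By \S\ref{serre} there is a surjection $\Oo_{X\times\Pp^n}(-b)^{\oplus l}\to\cF_e$ with $b\ge0$, and $R^1p_*$ vanishes on all high twists of its kernel. So $S(-b)^{\oplus l}\to M_e$ is surjective in all but finitely many degrees. Each remaining piece of $M_e$ is an ideal of $\Oo$, hence finitely generated. Thus $R$ is a finite $S$-module, which proves (2).
\end{proof}

\begin{thm}\label{general}
Assume $(*)$, and let $\jmath\colon X\hookrightarrow V$ be an embedding in any variety. Let $s_1T^{b_1},\dots,s_kT^{b_k}$ be non-zero generators of the $\Oo$-algebra $R$, with all $b_i>0$. Embed $X$ in $V\times\A^k$ by $(\jmath,s_1,\dots,s_k)$, and give $y_i$ the weight $a_i=\ord_Es_i$. Then $v_\bw|_X=\ord_E$, and the proper transform of $X$ in $V\times\tl\A^k$ is $X$-isomorphic to $Y$.
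\end{thm}

\begin{proof}
The ideal $\fa_m\Oo$ is generated by the monomials $s^\alpha$ with $\sum a_i\alpha_i\ge m$, and these lie in $I_m$. Conversely, $I_m$ is generated by the monomials $s^\alpha$ with $\sum b_i\alpha_i=m$, and these lie in $\fa_m\Oo$ because $a_i\ge b_i$. Hence
\[
\fa_m\Oo=I_m\quad\text{for all } m,
\]
that is, $v_\bw|_X=\ord_E$. Now take $d$ sufficiently divisible. By \eqref{pt}, the proper transform of $X$ is the blowup of $\fa_d\Oo=I_d$. By Lemma \ref{fg}(1), this is $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose generators of $R$ by Lemma \ref{fg}(2), and apply Theorem \ref{general} with $V=W/\mu_r$. The functions $s_i$ lie in $I_1$, so they vanish on $C$ and $\jmath'(P)=o$. Since $\mu_r$ acts only on the factor $W$,
\[
W'/\mu_r=V\times\A^k\qquad\text{and}\qquad \tl W'/\mu_r=(W\times\tl\A^k)/\mu_r=V\times\tl\A^k .
\]
So the conclusions of Theorem \ref{general} are (1) and (2).
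\end{proof}

\begin{rk}
For part (1) alone, with no condition on the weights, one could take generators of $I_d$ as the new coordinates and give them all weight one. That statement is just the fact that a projective birational morphism is a blowup \cite[II, Theorem 7.17]{Har77}. Finite generation is needed only to make the weights compute $\ord_E$.
\end{rk}

\subsection{Group action on the generators}
One may prefer coordinates which compute the valuation on the canonical cover $X^\sharp\subset W$ as well, as in \cite[\S3.1]{CCC}. The same argument provides them. Let $Y^\sharp$ be the normalization of the main component of $Y\times_XX^\sharp$, so that $Y=Y^\sharp/\mu_r$. Let $E^\sharp$ be the pullback of $E$ by the finite map $Y^\sharp\to Y$.

\begin{pro}\label{cover}
In the setting of Theorem \ref{main}, there are a diagonal action of $\mu_r$ on some $\A^k$, an equivariant embedding $X^\sharp\hookrightarrow W'=W\times\A^k$ lifting $X^\sharp\subset W$, and weights $\bw=(0,0,0,0,a_1,\dots,a_k)$ such that $v_\bw|_{X^\sharp}=\ord_{E^\sharp}$. The proper transform of $X^\sharp$ in $\tl W'$ is $Y^\sharp$, and that of $X$ in $\tl W'/\mu_r$ is $Y$.
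\end{pro}

\begin{proof}
Relative ampleness is preserved by base change and by finite pullback, so $Y^\sharp\to X^\sharp$ and $E^\sharp$ satisfy $(*)$. The divisor $E^\sharp$ is invariant, so $\mu_r$ acts on each graded piece of its Rees algebra. Take finitely many homogeneous generators, and replace each by its non-zero eigencomponents. We obtain generators $s_iT^{b_i}$ with $s_i$ semi-invariant. Let $\mu_r$ act on $y_i$ by the character of $s_i$, and apply Theorem \ref{general} with $V=W$. This gives the assertions about $X^\sharp$.

The embedding $Y^\sharp\hookrightarrow\tl W'$ is equivariant, because it is so on a dense open set. Taking invariants is exact, so it descends to an embedding $Y\hookrightarrow\tl W'/\mu_r$, whose image is the proper transform of $X$.
\end{proof}

\section{An example in dimension six}

In this section we compute the coordinates for the curve of Theorem \ref{example}. The method is the unprojection of \cite{PR,Duc16}, but every identity can be checked by substitution.

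\begin{proof}[Proof of Theorem \ref{example}]
The equation of $X$ can be written as
\[
(z+x^2)(y+xz-x^3)+x^5+u^4=0 .
\]
Its only singular point is the origin $o$, which is an isolated $cA_3$ point and hence terminal \cite{Reid87}. The element $z+x^2$ is prime in $\Cc[X]$, and inverting it gives a localization of a polynomial ring. So $X$ is factorial by Nagata's criterion.

\medskip\noindent
{\bf Step 1. The embedding.} Put $t=xy+z^2$ and $s=zt-y^2$. The following relations hold on $X$ with $\tau=1$:
\begin{equation}\label{five}
\begin{gathered}
xy+z^2=\tau t,\qquad xt+yz=-\tau u^4,\qquad zt-y^2=\tau s,\\
xs+yt+zu^4=0,\qquad zs=t^2+yu^4 .
\end{gathered}
\end{equation}
The second is the equation of $X$. The last two follow from
\[
xs=z(-yz-u^4)-y(t-z^2),\qquad zs=t(t-xy)+y(xt+u^4).
\]
Embed $X$ in $\A^6$ by $(x,y,z,u,t,s)$. Let $\phi\colon Y\to X$ be the proper transform under the weighted blowup with weights $\bw=(0,2,1,1,3,5)$.

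The weighted blowup is given by $(x,\tau^2y,\tau z,\tau u,\tau^3t,\tau^5s)$. Its charts are obtained by setting a coordinate of weight $a>0$ equal to $1$ and dividing by $\mu_a$. Substituting and cancelling powers of $\tau$, we see that \eqref{five} holds on $Y$ in each chart.

\medskip\noindent
{\bf Step 2. The contraction.} Near a point of $C$ with $x\ne0$, the functions $x,z,u$ give coordinates on $X$, and $C$ has ideal $J=\langle z,u\rangle$. There
\[
y=-\frac{xz^2+u^4}{x^2+z}\in J^2,\qquad t=-\frac{yz+u^4}{x}\in J^3,\qquad s=-\frac{yt+zu^4}{x}\in J^5 .
\]
So $\fa_m$ restricts to $J^m$, and over $X\setminus\{o\}$ the map $\phi$ is the blowup of a smooth curve in a smooth threefold.

On $\phi^{-1}(o)$ we have $\tau=x=0$, and \eqref{five} forces $z=y=t=0$. This fiber is therefore at most a curve, and it is covered by two charts.
\begin{itemize}
\item In the chart $s=1$ we eliminate $z=t^2+yu^4$, $x=-yt-zu^4$ and $\tau=zt-y^2$. What remains is $\A^3_{u,y,t}/\frac15(1,2,3)$.
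\item In the chart $u=1$ we eliminate $y=zs-t^2$ and $\tau=-xt-yz$. The fourth relation becomes $xs+z(1+st)=t^3$. This hypersurface in $\A^4$ is smooth and irreducible, because $s$ and $1+st$ have no common zero.
\end{itemize}
In each chart $Y$ is a three-dimensional closed subvariety of the irreducible threefold just found, so the two coincide. Hence $Y$ has a single singular point, of type $\frac15(1,2,3)$, and this is terminal \cite{Reid87}.

The exceptional locus $(\tau=0)$ has pure dimension two and has no component over $o$. It is thus a prime divisor $E$. The ambient exceptional divisor restricts to a positive multiple of $E$, so $-E$ is $\Q$-Cartier and $\phi$-ample. As $K_Y=\phi^*K_X+E$, the map $\phi$ is a divisorial contraction. Since $X$ is factorial, $E$ generates the class group of $Y$. So $Y$ is also $\Q$-factorial, with relative Picard number one.

\medskip\noindent
{\bf Step 3. The graded ring.} Let $D=\Oo_{C,o}$, a discrete valuation ring with uniformizer $x$. Let $B$ be the quotient of $D[y,z,u,t,s]$ by the relations \eqref{five} with $\tau=0$, graded by $\bw$. By Step 2 we have $\fa_m\Oo\subset I_m$, so there are maps
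\begin{equation}\label{maps}
B_m\twoheadrightarrow\fa_m\Oo/\fa_{m+1}\Oo\longrightarrow I_m/I_{m+1}.
\end{equation}
The ring
\[
B/\langle x,u,s\rangle=\Cc[y,z,t]/\langle z^2,\ yz,\ zt-y^2,\ yt,\ t^2\rangle
\]
is spanned by $1,z,y,t,y^2$, of degrees $0,1,2,3,4$. So the Hilbert series of $B/xB$ is bounded termwise by
\[
\frac{1+T+T^2+T^3+T^4}{(1-T)(1-T^5)}=\frac1{(1-T)^2}.
\]
By Nakayama's lemma, $B_m$ is generated over $D$ by $m+1$ elements. Its image in $I_m/I_{m+1}$ contains the $m+1$ monomials $z^iu^{m-i}$, which are linearly independent over $D$ by Step 2. Comparing ranks shows that the composite in \eqref{maps} is injective. Hence so is the second map, which says that $\fa_m\Oo\cap I_{m+1}=\fa_{m+1}\Oo$. By induction, $\fa_m\Oo=I_m$ for all $m$. Therefore $v_\bw|_X=\ord_E$ and
\[
\bigoplus_{m\ge0}I_m/I_{m+1}\cong B .
\]

The relations of $B$ have no linear terms in $x,y,z,u,t,s$. So its homogeneous maximal ideal needs six generators. Now suppose that $\ord_E$ is the restriction of a monomial valuation under an embedding $(o\in X)\hookrightarrow(o\in\A^N)$. Then $B$ is a quotient of the associated graded ring of that valuation, whose homogeneous maximal ideal is generated by the $N$ coordinates. Hence $N\ge6$.
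\end{proof}

\begin{rk}\label{compare}
In the chart $s=1$ the surface $x=0$ has equation
\[
(t+u^8)(y+u^4t-u^{12})+u^{20}=0 .
\]
Its quotient by $\mu_5$ is the $T$-singularity that Tziolas smooths in \cite[Example 3 of the arXiv version]{Tz05} to obtain a contraction to a smooth curve through a $cA_3$ point. What we add are the equations and the graded ring.

In the tables of \cite{CCC} for Gorenstein $X$, index five occurs only in Nos.\ 1--4. In Nos.\ 1 and 4 the point has type $\frac15(1,1,4)$. In Nos.\ 2 and 3 it has axial weight at least two, or there is a second non-Gorenstein point. So the contraction above is not listed. Its equation falls under Case II-2 of \cite[\S6]{CCC}, which stops after adjoining $t$. At that stage the leading forms $xy+z^2$ and $xt+yz$ both vanish on $x=z=0$, so the exceptional locus still has a second component. Adjoining $s$ removes it.
\end{rk}

\begin{thebibliography}{CCC24}

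\bibitem[CCC24]{CCC}
H.-K. Chen, J.-J. Chen and J. A. Chen, \emph{On the divisorial contractions to curves of threefolds}, arXiv:2411.16146, version of November 2024.

\bibitem[Cut88]{Cut88}
S. Cutkosky, \emph{Elementary contractions of Gorenstein threefolds}, Math. Ann. \textbf{280} (1988), 521--525.

\bibitem[Duc16]{Duc16}
T. Ducat, \emph{Divisorial extractions from singular curves in smooth 3-folds}, Internat. J. Math. \textbf{27} (2016), 1650005.

\bibitem[GR58]{GR58}
H. Grauert and R. Remmert, \emph{Bilder und Urbilder analytischer Garben}, Ann. of Math. (2) \textbf{68} (1958), 393--443.

\bibitem[Har77]{Har77}
R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol. 52, Springer, 1977.

\bibitem[Hay99]{Hay99}
T. Hayakawa, \emph{Blowing ups of 3-dimensional terminal singularities}, Publ. Res. Inst. Math. Sci. \textbf{35} (1999), 515--570.

\bibitem[Kaw96]{Kaw96}
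Y. Kawamata, \emph{Divisorial contractions to 3-dimensional terminal quotient singularities}, Higher-dimensional complex varieties (Trento, 1994), de Gruyter, 1996, 241--246.

\bibitem[Kaw05]{Kawakita05}
M. Kawakita, \emph{Three-fold divisorial contractions to singularities of higher indices}, Duke Math. J. \textbf{130} (2005), 57--126.

\bibitem[LX18]{LX18}
C. Li and C. Xu, \emph{Stability of valuations: higher rational rank}, Peking Math. J. \textbf{1} (2018), 1--79; arXiv:1707.05561.

\bibitem[Mor82]{Mori82}
S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. (2) \textbf{116} (1982), 133--176.

\bibitem[PR12]{PR}
Y. Prokhorov and M. Reid, \emph{On $\Q$-Fano threefolds of Fano index 2}, arXiv:1203.0852.

\bibitem[Rei87]{Reid87}
M. Reid, \emph{Young person's guide to canonical singularities}, Algebraic geometry, Bowdoin 1985, Proc. Sympos. Pure Math., vol. 46, Part 1, Amer. Math. Soc., 1987, 345--414.

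\bibitem[Tei03]{Tei03}
B. Teissier, \emph{Valuations, deformations, and toric geometry}, Valuation theory and its applications, Vol. II, Fields Inst. Commun., vol. 33, Amer. Math. Soc., 2003, 361--459; arXiv:math/0303200.

\bibitem[Tzi03]{Tz03}
N. Tziolas, \emph{Terminal 3-fold divisorial contractions of a surface to a curve. I}, Compositio Math. \textbf{139} (2003), 239--261; arXiv:math/0110074.

\bibitem[Tzi05]{Tz05}
N. Tziolas, \emph{Three dimensional divisorial extremal neighborhoods}, Math. Ann. \textbf{333} (2005), 315--354; arXiv:math/0309010.

\bibitem[Yam18]{Yam18}
Y. Yamamoto, \emph{Divisorial contractions to $cDV$ points with discrepancy greater than 1}, Kyoto J. Math. \textbf{58} (2018), 529--567.

\end{thebibliography}

\end{document}
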